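\documentclass[aps,pre,twocolumn,floatfix,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\var}{\mathrm{var}\,}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Level spacings and level counts : The exact range of equivalence of their fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A level sequence can be probed through its spacings, as in detrended fluctuation
analysis (DFA), or through its staircase, as in the form factor and the $\Delta_3$
statistic. We determine when the two descriptions agree, assuming only stationarity.
A universal inequality shows that, for $0<\alpha<3$, the integrated form factor is of
order $\omega^{1+\alpha}$ if and only if the integrated power spectrum of the spacings is.
This fails for every other $\alpha>-1$, and above 3 the two exponents can be
prescribed independently. Under a weak tail condition the amplitudes agree too, so that
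a linear ramp implies $1/f$ noise. For detrending of any order, $\Delta_3$ minus the DFA
variance tends to $1/12$ whenever the third absolute moment of the centered count in a
length $L$ is $o(L)$. A bound $O(L)$ is not enough.
\end{abstract}

\maketitle

The rigidity of a quantum spectrum is a standard diagnostic of the underlying dynamics.
In random matrix theory (RMT) it is measured by counting levels in an energy window.
The number variance, the form factor and the Dyson-Mehta $\Delta_3$ statistic are of this
kind, and all of them are fixed by the two-level correlation function \cite{dm,mehta}.

One may instead label the levels and read their displacements $\delta_k$ as a time
series. Chaotic systems then show $1/f$ noise \cite{rel}. Santhanam, Bandyopadhyay and
Angom \cite{sba} applied detrended fluctuation analysis (DFA) \cite{peng} to this series
and argued that its variance $F^2(s)$ equals $\Delta_3(s)$. From this they inferred the
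scaling exponents $H$ of the series and $H_1$ of its running sum. Their argument
replaces an integral over energy by a sum over levels. The step is delicate, because the
second moments of $\delta_k$ involve correlation functions of every order.

Exact results are known for particular ensembles. French, Mello and Pandey had proposed
that the number variance exceeds $\av{\delta_k^2}$ by $1/6$ \cite{fmp}, and a related
constant $1/12$ enters the heuristic formula of Faleiro {\it et al.} for the power
spectrum in terms of the form factor \cite{fal}. That formula is not exact at finite
frequency, where the power spectra of the circular ensembles have been found by
integrable methods \cite{rok,fw}. Tian, Riser and Kanzieper recently proved the $1/6$
formula for the unitary class and left the orthogonal and symplectic classes as
conjectures \cite{trk}.

The question also arises outside RMT. The comparison of counts with intervals is an old
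problem for point processes \cite{cox}, and under long memory the two can behave
differently \cite{drv}. Rigid point patterns are called hyperuniform \cite{ts}. Their
structure factors have been related to the underlying displacements when these are
Gaussian \cite{gab,tls}, or obey mixing or moment hypotheses \cite{klly,lk}. Such
hypotheses are rarely available for a quantum spectrum.

Here we compare spacings and counts for an arbitrary stationary spectrum. We obtain three
results. Result A identifies the scaling exponents with no further hypothesis, Result B
identifies the amplitudes, and Result C replaces $\Delta_3=F^2$ by a relation with an
additive constant and an error bound. Examples then show that the range in A is exact and
that the conditions in B and C cannot be dropped. As in Refs.~\cite{gab,lk}, we expand in
the displacement. The new point is that the ordering of the levels lets the two-level
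function control all higher terms of this expansion.

Let the unfolded spacings $d_k>0$, $k\in\mathbb Z$, be a strictly stationary sequence
of mean 1. Put $\lambda_0=0$, $\lambda_k-\lambda_{k-1}=d_k$ and $\delta_k=\lambda_k-k$.
A single finite list of unfolded levels is included, by repeating it periodically and
choosing the origin at random. The mean DFA variance of order $p\ge1$ is
\begin{equation}
F^2(s)=\Big\langle \frac1s\min_{Y}\sum_{k=1}^s[\delta_k-Y(k)]^2\Big\rangle ,
\end{equation}
where $Y$ runs over polynomials of degree at most $p$.

We attach to the spectrum two positive stationary random measures of unit mean density,
\begin{equation}
\xi(f)=\sum_k f(\lambda_k-t),\qquad \eta(f)=\sum_k d_k f(k-U).
\end{equation}
In $\eta$, the shift $U$ is independent and uniform on $(0,1)$. The measure $\xi$ is the
level density seen from a random energy, so its averages are taken as
$\av{\int_0^{d_1}\cdots dt}$. Every stationary, simple, almost surely nonempty point
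process of unit density arises as such a $\xi$ \cite{dvj}. We write $\rho$ for either
measure and $\rho^*$ for the other.

Let $y+D_\rho(y)$ be the mass of $(0,y]$ for $y\ge0$, and minus the mass of $(y,0]$ for
$y<0$. Then $\av{D_\rho}=0$. We put $v_\rho(y)=\av{D_\rho(y)^2}$, so that $v_\xi$ is the
number variance. If $v_\rho$ is finite there is a spectral measure $\mu_\rho$ with
\begin{equation}
\var\rho(f)=\int|\hat f(\omega)|^2\,d\mu_\rho ,\quad
\hat f(\omega)=\int f e^{-i\omega x}dx ,
\label{spec}
\end{equation}
for bounded $f=O(x^{-2})$. Its integrated form $M_\rho(\ep)=\mu_\rho([-\ep,\ep])$ is
$O(\ep)$ for large $\ep$ \cite{dvj}. We set $M_\rho=\infty$ if $v_\rho$ is infinite.

When densities exist, $d\mu_\xi=K(\omega/2\pi)\,d\omega/2\pi$ with $K$ the form factor.
On $|\omega|<\pi$, $\mu_\eta$ is the spectrum of the spacings, that is,
$d\mu_\eta=4\sin^2(\omega/2)S(\omega)\,d\omega/2\pi$ with $S$ the power spectrum of
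$\delta_k$. Finally, let
\begin{equation}
\Delta_\rho(s)=\Big\langle\frac1s\min_Y\int_0^s[D_\rho(y)-Y(y)]^2dy\Big\rangle .
\end{equation}
For $p=1$, $\Delta_\xi$ is the mean Dyson-Mehta statistic. We call it $\Delta_3$ for
every $p$.

Two conditions on a measure $\rho$ will be used. They are
\begin{gather}
M_\rho(\ep)=O(\ep^{1+\alpha}),\qquad \ep\to0, \label{pow}\\
\Pr\{|D_\rho(L)|>\theta L\}=o(L^{-1-\alpha})\ \ \text{for each }\theta>0, \label{tail}
\end{gather}
as $L\to\infty$. The second adds little to the first. By Eq.~\eqref{sel} below,
Eq.~\eqref{pow} already gives it with $O$ in place of $o$. Table~\ref{tab} collects
the conclusions. We write $X\lesssim X'$ for $X\le CX'$, and $\asymp$ for bounds in both
directions. Constants depend at most on $p$, except where a hypothesis on the spectrum
is used. Unsubscripted $D,v,\mu,M$ refer to $\rho$.

\begin{table}
\caption{\label{tab}Spectra with $M_\rho(\ep)\asymp\ep^{1+\alpha}$. The second column
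says whether $M_{\rho^*}$ must obey the same law. The last two give the size of
$\Delta_3-F^2-1/12$ at large $s$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Range & Same law & In general & With Eq.~\eqref{tail}\\
\hline
$-1<\alpha\le0$ & no & may be infinite & \\
$0<\alpha<1$ & yes & $O(s^{1-\alpha})$ & $o(s^{1-\alpha})$\\
$\alpha=1$ & yes & $O(1)$ & $o(1)$\\
$1<\alpha<3$ & yes & $o(1)$ & $o(1)$\\
$\alpha\ge3$ & no & $o(1)$ & $o(1)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

We start from an exact duality. For integrable $f\ge0$ and $W(y)=\int f(x)f(x+y)dx$,
\begin{equation}
\var\rho^*(f)=\int\av{W(y+D_\rho(y))-W(y)}\,dy ,
\label{dual}
\end{equation}
where both sides may be $+\infty$. For $\rho=\eta$ we have
$y+D(y)=\lambda_{\lfloor y+U\rfloor}$. The first term therefore integrates to
$\sum_k\av{W(\lambda_k)}$. This equals $\av{\xi(f)^2}$, since the pair correlation is the
sum of the $k$th neighbor distributions \cite{mehta,dvj}. For $\rho=\xi$, the staircase
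$y+D(y)$ equals $k$ on an interval of length $d_{k+1}$. The first term then integrates to
$\sum_kW(k)\av{d_1d_{k+1}}=\av{\eta(f)^2}$. In both cases $\int W=(\int f)^2$ is the
squared mean, which proves Eq.~\eqref{dual}.

By working {\it at scale $s$} we mean replacing both measures by
$f\mapsto\rho(f(\cdot/s))/s$. This changes $D(y)$ into $D(sy)/s$ and $M(\ep)$ into
$M(\ep/s)$. It preserves positivity, unit density and Eq.~\eqref{dual}.

Next we bound the large values of $D$ by the low-frequency part of $\mu$, in the spirit of
the Erd\H{o}s-Tur\'an inequality. For any interval $E$ and any $a>0$, Selberg's functions
$f_-\le1_E\le f_+$ are $O(x^{-2})$, satisfy $\int|f_\pm-1_E|=a$, and have $\hat f_\pm=0$
for $|\omega|>2\pi/a$ \cite{vaaler}. Take $E=(0,y]$. Since $\rho$ is positive,
\[
\rho(f_-)-\av{\rho(f_-)}-a\le D(y)\le\rho(f_+)-\av{\rho(f_+)}+a .
\]
Also $|\hat f_\pm|\le\min(y,2/|\omega|)+a$, and $D(-y)$ has the law of $-D(y)$. Hence
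$q(y,a)=\av{(|D(y)|-a)_+^2}$ obeys
\begin{equation}
q(y,a)\le2\int_{|\omega|\le2\pi/a}\big[\min(|y|,2/|\omega|)+a\big]^2d\mu .
\label{sel}
\end{equation}
Taking first $a\le1$ and then $a=|y|/4$ gives
\begin{gather}
q(y,a)\lesssim(1+y^2)\int_{|\omega|\le2\pi/a}\min(1,\omega^{-2})\,d\mu ,\label{q1}\\
P(y):=\Pr\{|D(y)|>|y|/2\}\lesssim M(8\pi/|y|). \label{q2}
\end{gather}

For $r=3,4$ let $\phi_r(x)=\min(x^2,|x|^r)$. Our expansion errors will be bounded by
\begin{equation}
\Phi_r(s)=\int\frac{\av{\phi_r(D(y))}}{(1+y^2)^2}\,dy+\int_{|y|>2}P(y)\,dy ,
\end{equation}
evaluated at scale $s$. We insert
\begin{equation}
\phi_r(x)\lesssim\int_0^1a^{r-3}(|x|-a)_+^2\,da ,
\label{layer}
\end{equation}
use Eqs.~\eqref{q1} and \eqref{q2}, and integrate over $a$ and $y$. Up to constants, the
first term of $\Phi_r$ is at most $\int\min(1,|\omega|^{-r})d\mu$, and the second is at
most $\int_{|\omega|\le4\pi}|\omega|^{-1}d\mu$. In the original units,
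\begin{equation}
\begin{gathered}
\Phi_r(s)\lesssim I_r(1/s),\\
I_r(\ep)=\int\min\Big\{\frac{\ep}{|\omega|},\frac{\ep^r}{|\omega|^r}\Big\}\,d\mu .
\end{gathered}
\label{phi}
\end{equation}

Suppose Eq.~\eqref{pow} holds with $0<\alpha<r-1$. Then $M(\ep)\lesssim\ep^{1+\alpha}$
for all $\ep>0$, and a sum over dyadic shells gives $I_r(\ep)=O(\ep^{1+\alpha})$. We
claim that, if Eq.~\eqref{tail} holds as well,
\begin{equation}
\Phi_r(s)=o(s^{-1-\alpha}).
\label{small}
\end{equation}

To see this, work at scale $s$ and fix $y,a>0$ and an integer $n\ge1$. The function
$(x-2ny)_+^2$ is superadditive on $x\ge0$. Apply this to the masses of $n$ adjacent
intervals of length $y$. Since $D(y)\ge-y$, Eq.~\eqref{sel} gives
\[
n\,q(y,2ny)\le q(ny,ny)\lesssim(ny)^2(nys)^{-1-\alpha}.
\]
Moreover
\[
q(y,a)\le2q(y,2ny)+8n^2y^2\Pr\{|D(y)|>a\}.
\]
Letting $s\to\infty$ and then $n\to\infty$ shows that $s^{1+\alpha}q(y,a)\to0$. Also
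$s^{1+\alpha}P(y)\to0$, directly from Eq.~\eqref{tail}. Choose $\kappa$ with
$\max(\alpha-1,0)<\kappa<r-2$. For $a\le1$, Eqs.~\eqref{q1} and \eqref{q2} bound these
two quantities by constant multiples of $(1+y^2)a^{-\kappa}$ and $|y|^{-1-\alpha}$.
Dominated convergence and Eq.~\eqref{layer} now give Eq.~\eqref{small}.

We can now compare the two spectral measures. Let $f$ be the standard Gaussian density, so
that $W=f*f$. At scale $s$, $\var\rho(f)$ equals
\[
V_\rho(s)=\int e^{-s^2\omega^2}d\mu_\rho ,
\]
written here in the original units. Let $\psi(x)=x^2$ and $\chi(x)=x^3$ for $|x|\le1$, and
let both vanish otherwise. Write
\begin{equation}
W(y+D)=W+W'D+\tfrac12W''D^2+\tfrac16W'''\chi(D)+\mathcal R ,
\label{taylor}
\end{equation}
with $W$ and its derivatives on the right taken at $y$. Then
\[
|\mathcal R|\lesssim\frac{\phi_4(D)}{(1+y^2)^2}+1\{|y|>2,\ |D|>|y|/2\}.
\]
For $|D|\le1$ this is Taylor's theorem. For $|D|>1$ it holds for each term separately.
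Thus $\mathcal R$ contributes $O(\Phi_4)$ to Eq.~\eqref{dual}. The linear term has mean
zero. The quadratic term gives exactly $V_\rho$, because
$v(y)=\int(2-2\cos\omega y)\,\omega^{-2}d\mu$.

The cubic term requires a cancellation, since bounding its absolute value would stop at
$\alpha=2$. By stationarity and $W'''=f'*f''$,
\[
\int W'''\av{\chi(D)}=\iint f'(u)f''(u')\av{\chi(x-x')}\,du\,du' ,
\]
where $x=D(u)$ and $x'=D(u')$. We have
\begin{multline*}
\chi(x-x')=\chi(x)-\chi(x')-3\psi(x)x'+3x\psi(x')\\
+O\big(\phi_4(x)+\phi_4(x')\big).
\end{multline*}
Indeed the error vanishes if $|x|,|x'|\le1/2$, and it is $O(1+|x|+|x'|)$ otherwise. It
contributes $O(\Phi_4)$. The terms $\chi(x)$ and $\chi(x')$ drop out, as
$\int f'=\int f''=0$.

Each mixed term is the mean of a product of two integrals. One factor is
$\int f'D=\av{\rho(f)}-\rho(f)$ or $\int f''D=-\rho(f')$. Its mean square is $O(I_4(1/s))$
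by Eq.~\eqref{spec}. The other factor is $\int f''\psi(D)$ or $\int f'\psi(D)$. Its mean
square is $O(\Phi_4)$, since $\psi^2\le\phi_4$. The Cauchy-Schwarz inequality and
Eq.~\eqref{phi} therefore give
\begin{equation}
|V_{\rho^*}(s)-V_\rho(s)|\lesssim\big[\Phi_4(s)\,I_4(1/s)\big]^{1/2}.
\label{comp}
\end{equation}
Since $M_{\rho^*}(1/s)\le eV_{\rho^*}(s)$ and $V_\rho(s)\lesssim I_4(1/s)$, we arrive at
our central inequality.

{\it Result A. There is an absolute constant $C$ such that, for every stationary spectrum,
either choice of $\rho$ with finite $v_\rho$, and every $\ep>0$,
\begin{equation}
M_{\rho^*}(\ep)\le C\int\min\Big\{\frac{\ep}{|\omega|},\frac{\ep^4}{\omega^4}\Big\}\,d\mu_\rho .
\label{main}
\end{equation}
For $0<\alpha<3$, as $\ep\to0$,
\begin{equation}
M_\xi(\ep)\asymp\ep^{1+\alpha}\iff M_\eta(\ep)\asymp\ep^{1+\alpha},
\label{equiv}
\end{equation}
and the same is true of the upper bounds alone.}

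The upper bounds follow from $I_4(\ep)=O(\ep^{1+\alpha})$. For the lower bounds, suppose
$M_{\rho^*}\asymp\ep^{1+\alpha}$, so that $\rho$ obeys Eq.~\eqref{pow}. The ranges
$|\omega|<\ep/Q$ and $|\omega|>Q\ep$ contribute
$O(Q^{-\alpha}+Q^{\alpha-3})\ep^{1+\alpha}$ to the integral in Eq.~\eqref{main}. The rest
contributes at most $QM_\rho(Q\ep)$. A large fixed $Q$ gives
$M_\rho(Q\ep)\gtrsim\ep^{1+\alpha}$, as required.

If either measure also obeys Eq.~\eqref{tail}, then Eqs.~\eqref{small} and \eqref{comp}
give $V_\xi-V_\eta=o(s^{-1-\alpha})$. By Karamata's theorem \cite{feller},
$M(\ep)\sim c\,\ep^{1+\alpha}$ is equivalent to
$V(s)\sim c\,\Gamma(\frac{3+\alpha}2)s^{-1-\alpha}$. This proves the second result.

{\it Result B. Let $0<\alpha<3$ and $c>0$, and let Eq.~\eqref{tail} hold for $\xi$ or for
$\eta$. Then $M_\xi(\ep)\sim c\,\ep^{1+\alpha}$ if and only if
$M_\eta(\ep)\sim c\,\ep^{1+\alpha}$.}

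In particular, a ramp $K(\tau)\sim2\tau/\beta$ together with Eq.~\eqref{tail} at
$\alpha=1$ implies $M_\eta\sim\ep^2/(2\pi^2\beta)$. This is the law
$S(\omega)\sim1/(\pi\beta\omega)$ in integrated form, obtained without any matrix model.

To translate $\alpha$ into the exponents of Ref.~\cite{sba}, let $g(x)$ be the squared
distance in $L^2[0,1]$ from $u\mapsto e^{ixu}$ to the polynomials of degree at most $p$.
Then $g\asymp\min(|x|^{2p+2},1)$, $g=1+O(x^{-2})$ for large $x$, and
\begin{equation}
\Delta_\rho(s)=\int g(s\omega)\,\omega^{-2}d\mu_\rho .
\label{filter}
\end{equation}
Integrating $D$ once before detrending replaces $\omega^{-2}$ by $\omega^{-4}$. So
$H=(1-\alpha)/2$ for $0<\alpha\le1$, and $H_1=(3-\alpha)/2$. The range of Result A is
$0<H_1<3/2$, which extends all the way up to the Poisson value.

We turn to the additive constant. Let $\Pi(u,u')$ be the kernel of the projection onto
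polynomials of degree at most $p$ in $L^2[0,1]$. It reproduces constants. The squared
residual of a function $X$ is therefore $\frac12\iint\Pi\,[X(u)-X(u')]^2$, and
\begin{equation}
\begin{gathered}
\Delta_\rho(s)=\int_0^1w(t)\,v_\rho(st)\,dt,\\
w(t)=\int_0^{1-t}\Pi(u,u+t)\,du .
\end{gathered}
\label{w}
\end{equation}
Here $w$ is a polynomial with $w(1)=0$ and $\int_0^1w=1/2$. For $p=1$ it is the familiar
$2(1-2t+t^3)$.

Apply Eq.~\eqref{dual} at scale $s$ with $f=1_{(0,t]}$, and integrate against $w(t)$. The
resulting test function is $W(y)=\int_0^1w(t)(t-|y|)_+dt$. The two half-lines contribute
equally, and $y+D\ge0$ for $y>0$. On $[0,\infty)$ the function $W''=w1_{[0,1]}$ is bounded
and Lipschitz. We obtain
\begin{multline*}
\frac{\Delta_{\rho^*}(s)-\Delta_\rho(s)}{2s^2}\\
=\int_0^\infty\av{W(y+D)-W-W'D-\tfrac12W''D^2}\,dy .
\end{multline*}
For $y\le2$ the quantity being averaged is $O(\phi_3(D))$. For $y>2$ it is bounded, and it
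vanishes unless $D<-y/2$. Thus, at scale $s$,
\begin{equation}
\frac{|\Delta_\xi-\Delta_\eta|}{s^2}\lesssim
\int_0^2\av{\phi_3(D)}dy+\int_2^\infty\! P\,dy\lesssim\Phi_3(s).
\label{dd}
\end{equation}
In terms of the unscaled moment $h(L)=\av{|D(L)|^3}$ of either measure, Markov's inequality
turns this into
\begin{equation}
|\Delta_\xi-\Delta_\eta|\lesssim\frac1{s^2}\int_0^{2s}h\,dL+s\int_{2s}^\infty\frac{h}{L^3}\,dL .
\label{third}
\end{equation}

It remains to relate $\Delta_\eta$ to DFA. Put $\sigma_k^2=\av{\delta_k^2}$. Averaging over
$U$ gives, for $0\le u\le1$,
\[
v_\eta(k+u)=(1-u)\sigma_k^2+u\sigma_{k+1}^2+u(1-u).
\]
The last term has mean $1/6$ over a period, so it contributes $1/12+O(1/s)$ to
Eq.~\eqref{w}.

The projection on $s$ points has matrix elements $s^{-1}[\Pi(i/s,j/s)+O(1/s)]$, because its
Gram matrix is a Riemann sum for the continuous one. The argument that gave Eq.~\eqref{w}
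then yields
\[
F^2(s)=\frac1s\sum_{k=1}^{s-1}\big[w(k/s)+O(1/s)\big]\sigma_k^2 .
\]
Comparison with Eq.~\eqref{w} shows that
\begin{equation}
\big|\Delta_\eta(s)-F^2(s)-\tfrac1{12}\big|\lesssim\frac{1+\max_{k\le s}\sigma_k^2}{s}.
\label{disc}
\end{equation}

Suppose either measure obeys Eq.~\eqref{pow} with $0<\alpha<2$. By Result A both do. Since
$\sigma_k^2\le\int\min(k^2,4\omega^{-2})d\mu_\eta$, the right side of Eq.~\eqref{disc} is
$O(s^{-\alpha})$, $O(s^{-1}\ln s)$ or $O(s^{-1})$, for $\alpha<1$, $\alpha=1$ or
$\alpha>1$. In each case it is both $o(1)$ and $o(s^{1-\alpha})$. Note also that
$h(L)=o(L)$ implies Eq.~\eqref{pow} with $\alpha=1/3$, because $M(1/L)\lesssim v(L)/L^2$.
Combining Eqs.~\eqref{dd}--\eqref{disc} with Eqs.~\eqref{phi} and \eqref{small} gives the
third result.

{\it Result C. Fix the order $p$. If Eq.~\eqref{pow} holds for $\xi$ or $\eta$ with
$0<\alpha<2$, then
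\begin{equation}
\Delta_3(s)=F^2(s)+\frac1{12}+O(s^{1-\alpha}).
\label{twelve}
\end{equation}
The error is $o(s^{1-\alpha})$ if either measure also obeys Eq.~\eqref{tail}. Separately,
the single condition $\av{|D_\rho(L)|^3}=o(L)$, for either measure, implies
$\Delta_3(s)-F^2(s)\to1/12$.}

Thus a linear ramp alone forces $F^2$ and $\Delta_3$ to have the same asymptotic slope
against $\ln s$, as observed for lanthanide atoms in Ref.~\cite{sba}. If
$h(L)\asymp L^{3H}$, the offset is $1/12$ for every $H<1/3$.

Consider the bulk spectra of the Gaussian ensembles, with counting fluctuations $D_\beta$,
$\beta=1,2,4$. For $\beta=2$ the count is a sum of independent Bernoulli variables
\cite{hkpv}, so $\av{D_2^4}\le3v^2+v=O(\ln^2L)$. Alternate levels of two superposed
independent $\beta=1$ spectra form a $\beta=2$ spectrum, and alternate levels of one such
spectrum form a $\beta=4$ spectrum \cite{mehta}. Hence $D_1+D_1'=2D_2+O(1)$ and
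$2D_4(L)=D_1(2L)+O(1)$. By Jensen's inequality the fourth moment bound holds for all three
classes.

The error in Eq.~\eqref{twelve} is then $O(s^{-1}\ln^{3/2}s)$, by Eqs.~\eqref{third} and
\eqref{disc}. The known averages of $\Delta_3$ \cite{mehta} give, for $p=1$,
\begin{equation}
F^2(s)=\frac{\ln2\pi s+\gamma-\frac54+c_\beta}{\beta\pi^2}-\frac1{12}+o(1).
\label{rmt}
\end{equation}
Here $\gamma$ is Euler's constant, $c_1=-\pi^2/8$, $c_2=0$ and $c_4=\ln2+\pi^2/8$. For
$\beta=2$, Eq.~\eqref{rmt} also follows from Ref.~\cite{trk}. For $\beta=1,4$ it confirms
the constants conjectured there, in averaged form. The offset is not small: for $\beta=2$
and $s=100$ it is more than a quarter of the first term. The moment bound survives finite
superpositions of independent sequences, so the offset stays $1/12$ when exact quantum
numbers are left unresolved.

Four examples show the limits of these results. Three of them are random mixtures of
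periodic spectra. If the spacings have period $\ell$ and mean 1, both spectral measures
consist of atoms at $\omega=2\pi j/\ell$, $j\ne0$. Their weights, for $\xi$ and $\eta$
respectively, are
\begin{equation}
\Big|\frac1\ell\sum_{k=1}^\ell e^{-i\omega\lambda_k}\Big|^2,\qquad
\Big|\frac1\ell\sum_{k=1}^\ell d_ke^{-i\omega k}\Big|^2 ,
\label{atoms}
\end{equation}
and are at most 1. In a mixture the spectral measures are averaged.

First let $-1<\alpha\le0$. Choose a period $m=2,4,8,\dots$ with probability proportional to
$m^{-1-\alpha}$. Let $m-1$ spacings equal $1/2$ and one equal $(m+1)/2$. The $j$th atom of
$\mu_\xi$ has weight at most $j^{-2}$ for $|j|\le m$, and at least $4/\pi^2$ for $j=1$.
Therefore $M_\xi\asymp\ep^{1+\alpha}$. But the large spacing makes $\av{d^2}$, and $F^2(s)$
for $s\ge p+2$, at least a multiple of $\sum_mm^{-\alpha}=\infty$. So Eq.~\eqref{equiv}
fails, and the power 1 in Eq.~\eqref{main} cannot be lowered.

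Next let $\alpha=3$. Take $\lambda_k=k+z_k-z_0$ with
\[
z_k=\frac m{20}\Big(1+\cos\frac{2\pi k}\ell\Big)\cos\frac{2\pi k}m ,
\]
where $m\ge4$ and $\ell/m$ is a large integer. The spacings are positive. In
$|\omega|\le\pi$, $\mu_\eta$ has mass of order 1, located at $|\omega|\asymp1/m$. Expanding
Eq.~\eqref{atoms} in $z_k$ shows that $\mu_\xi$ has an atom at $\omega=2\pi/\ell$ of weight
$|\omega^2m^2/1600+O(\omega^3m^3)|^2$.

Now choose $m=2^j$, $j\ge2$, with probability proportional to $m^{-4}$. For
$2^i\le j<2^{i+1}$ use the common period $\ell=Q\,2^{2^{i+1}}$, with $Q$ a large fixed
integer. Then $M_\eta\asymp\ep^4$. At $\ep=2\pi/\ell$, however, $2^i$ atoms of order $\ep^4$
coincide, and $M_\xi(\ep)\gtrsim\ep^4\ln(1/\ep)$. Again Eq.~\eqref{equiv} fails, and the
power 4 in Eq.~\eqref{main} cannot be raised.

Above 3 the exponents are unrelated. We use moment matching within cells, a device known
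from hyperuniform tilings \cite{gjt}. Given $\alpha,\alpha'>3$, take an integer
$R>\max(\alpha,\alpha')$ and put $n=2R+1$. Each cell of length $n$ receives levels at
$0<x_1<\dots<x_n<n$. Consider the $n$ moments
\[
G_i=\sum_ll^ix_l\ \ (0\le i\le R),\quad T_i=\sum_lx_l^i\ \ (2\le i\le R+1).
\]
Their Jacobian determinant is a polynomial in $x$. It is nonzero when
$x_1=\dots=x_{R+1}=0$ and the other $x_l$ are distinct and nonzero, since it then factors
into two determinants of Vandermonde type. It is therefore nonzero at some admissible
configuration, near which the moments can be prescribed independently.

Keep all moments fixed except $G_1$ and $T_2$. In cell $j$, shift these by small multiples
of $b_j(\alpha)$ and $b_j(\alpha')$, where
\[
b_j(\alpha)=\sum_{l\ge1}e^{-l(\alpha-3)/2}\cos(2\pi e^{-l}j+\theta_l)
\]
and the $\theta_l$ are independent uniform phases. This sequence is bounded, and its
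spectral mass in $[-\ep,\ep]$ is of order $\ep^{\alpha-3}$.

Expand the Gaussian test function at scale $s$ about the origin of each cell, for $\eta$
after a summation by parts. The fixed moments, which include $\sum_lx_l=G_0$, give lattice
sums. By Poisson summation these are constant up to exponentially small terms. The Taylor
remainders total $O(s^{-R-2})$. What is left is $b_j$ passed through a filter of squared
gain of order $\omega^4e^{-s^2\omega^2}$. Hence $V_\eta\asymp s^{-1-\alpha}$ and
$V_\xi\asymp s^{-1-\alpha'}$. The cutoff argument used for Result A converts these into
$M_\eta\asymp\ep^{1+\alpha}$ and $M_\xi\asymp\ep^{1+\alpha'}$.

The last example concerns the conditions in Results B and C. Let $0<\alpha<3$, choose
$m\ge3$ with probability $Zm^{-2-\alpha}$, and put
\[
\lambda_k=k+\frac m{4\pi}\sin\frac{2\pi k}m .
\]
Fix $j\ge1$ and let $m\to\infty$ in Eq.~\eqref{atoms}. The $j$th weight of $\mu_\xi$ tends
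to $A_j=J_j(j/2)^2$, with $J_j$ the Bessel function. That of $\mu_\eta$ tends to $1/16$ for
$j=1$ and to 0 otherwise. Parseval's identity for $\frac12\sin u$, as a function of
$u+\frac12\sin u$, gives the classical sum $\sum_jA_j/j^2=1/16$. Summing over
$m\ge2\pi j/\ep$ and using dominated convergence in $j$, we find $M_\eta\sim c\,\ep^{1+\alpha}$
with $c>0$, and
\[
\lim_{\ep\to0}\frac{M_\xi(\ep)}{M_\eta(\ep)}=16\sum_{j\ge1}\frac{A_j}{j^{1+\alpha}} .
\]
Since $A_2>0$, the limit differs from 1 whenever $\alpha\ne1$. Result B is then false
without Eq.~\eqref{tail}.

At $\alpha=1$ the amplitudes agree but the offset changes. For $\eta$ we have
$h(L)\lesssim\sum_mm^{-3}\min(m,1+L)^3=O(L)$. Let $m^2X_m(s)$ be the value of
$\Delta_\xi-\Delta_\eta$ for period $m$. Equations~\eqref{third} and \eqref{filter} give
$|X_m|\lesssim\min(m/s,s/m)$. If $m\to\infty$ and $s/m\to t$, then Eq.~\eqref{filter} and
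the sum rule for $A_j$ give
\[
X_m(s)\to\sum_j\frac{A_j}{2\pi^2j^2}\big[g(2\pi jt)-g(2\pi t)\big].
\]
The mixture $Z\sum_mX_m/m$ is a dominated Riemann sum for an integral with respect to
$dt/t$. Frullani's formula and Eq.~\eqref{disc} yield
\begin{equation}
\Delta_3-F^2\to\frac1{12}+\frac Z{2\pi^2}\sum_j\frac{A_j\ln j}{j^2}>\frac1{12}.
\end{equation}
So $o(L)$ cannot be weakened to $O(L)$ in Result C, and the error $O(1)$ at $\alpha=1$ is
attained.

Nothing in the derivation is specific to quantum levels. For any stationary arrangement of
points on a line, Result A says that a hyperuniformity exponent between 0 and 3 can be read
from the list of gaps alone. For a stationary tiling of the line, it can be read from the
sequence of tile lengths. Our statements concern integrated spectra and window averages.
They do not give pointwise asymptotics of $S(\omega)$ or $\sigma_k^2$, and the three mixtures
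used as counterexamples are not ergodic.

In conclusion, the equivalence of time series measures and counting measures proposed in
Ref.~\cite{sba} holds for every stationary spectrum precisely in the range $0<\alpha<3$.
There, the scaling laws agree with no assumption on higher correlations, and the amplitudes
agree under a weak tail condition. The identity $\Delta_3=F^2$ itself must be amended. For
every order of detrending the two sides differ asymptotically by $1/12$, as long as the third
absolute moment of the counting fluctuation grows more slowly than the length of the window.

\end{document}
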